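\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\S{\mathfrak{S}}
\def\M{\mathcal{S}}
\def\B{\mathcal{B}}
\def\n{\mathfrak{n}}
\def\bb{\mathfrak{b}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\wt{\operatorname{wt}}
\def\code{\operatorname{code}}
\def\Pol{\operatorname{Pol}}
\def\Newt{\operatorname{Newt}}
\def\Hom{\operatorname{Hom}}

\title[MV polytopes and Schubert structure constants]{Mirkovi\'c--Vilonen polytopes, separated descents, and Schubert structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Schubert polynomial is the generating function of the Mirkovi\'c--Vilonen polytopes that fit inside its Newton polytope. As an application, we express the Schubert structure constants in the separated descent case, for any number of factors, as numbers of lattice points in convex polytopes. The same holds for two arbitrary permutations and one dominant permutation. The dimension of the polytope depends only on the numbers of variables and factors, so these constants are in $\#\mathsf P$ even when Lehmer codes are written in binary.
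\end{abstract}

\maketitle

\section{Introduction}
The Schubert structure constants are defined by $\S_u\S_v=\sum_w c_{u,v}^w\S_w$. Several nonnegative formulas for all of them have recently appeared. Lam \cite{Lam} writes $c_{u,v}^w$ as the rank of an explicit matrix, and Spink and Tewari \cite{ST} write it as a weighted sum of squares. Hodges and Yin \cite{HY} prove that it is in $\#\mathsf P$ when the permutations are given in one-line notation.

More is known for Grassmannians. A Littlewood--Richardson coefficient counts the lattice points of a convex polytope, such as the hive polytope \cite{KT,BZ}. The dimension of this polytope depends on the number of variables and not on the sizes of the partitions. Anderson \cite{An} gave a geometric version, in which one counts the Mirkovi\'c--Vilonen (MV) polytopes inside an intersection of two permutahedra. The general formulas above are not of this kind.

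An important case between the two is that of \emph{separated descents}, where every descent of $u$ is weakly before every descent of $v$. It contains the case treated by Kogan \cite{Ko} and Lenart \cite{Le}. There are rules for it in terms of puzzles \cite{KZJ}, tableaux \cite{Hu}, and growth diagrams \cite{HP}. The last of these, due to Huang and Pylyavskyy, comes from a left and a right insertion algorithm that commute under the descent condition. In all these rules the size of the objects grows with the permutations, even when the number of variables is fixed.

In this paper we give a polytopal rule for separated descents. To a permutation we attach a system of right inequalities and a system of left inequalities on Lusztig data. The solutions of the right inequalities generate the Schubert polynomial (Theorem~\ref{thm:schub}). Imposing both systems computes the product of an arbitrary Schubert polynomial with a dominant one (Theorem~\ref{thm:block}), and the product of any number of Schubert polynomials with separated descents (Theorem~\ref{thm:rule}). The solutions are the lattice points of a convex polytope, which gives membership in $\#\mathsf P$ for binary input (Corollary~\ref{cor:polytope}). This does not follow from \cite{HY}, since a Lehmer code can be exponentially shorter than the one-line notation.

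Like \cite{Lam}, we start from Watanabe's results \cite{W1,W2} on Kra\'skiewicz--Pragacz modules. Our main observation is that these modules, and certain tensor products of them, are presented by inequalities on weights alone. The canonical basis respects such presentations on the left and on the right simultaneously (Theorem~\ref{thm:compat}), and this takes the place of the commutation of insertions. The link between bases of this type and MV polytopes is due to Kamnitzer \cite{Ka}, and was developed in \cite{BKK,Ba}; we prove the form of it that we need. The Newton polytopes of Schubert polynomials were determined in \cite{FMS}, and Sanchez \cite{Sa} showed that they are themselves MV polytopes.

We do not obtain a polytopal rule for arbitrary $u,v,w$. The constants treated here already had positive rules, and the new content is the polytope and the statement for binary input. Remark~\ref{rmk:general} indicates where the method stops.

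\section{Background}
\subsection{Schubert polynomials and Kra\'skiewicz--Pragacz modules}
Let $S^{(n)}$ be the set of permutations in $S_\infty$ with no descent after position $n$. The Lehmer code, $\code(w)_p=\#\{s>p: w(s)<w(p)\}$, is a bijection $S^{(n)}\to\Z_{\ge0}^n$. The polynomials $\S_w$ with $w\in S^{(n)}$ form a basis of $\Z[x_1,\dots,x_n]$. We write $[\S_w]f$ for a coefficient in this basis, and $\Newt(f)$ for the Newton polytope of $f$. If $\code(w)$ is a partition $\mu$, then $w$ is \emph{dominant} and $\S_w=x^\mu$.

Let $\bb$ and $\n=\n_n$ be the Lie algebras of upper triangular and strictly upper triangular complex $n\times n$ matrices, with matrix units $e_{ij}$. Let $U=U(\n)$, and let $K_\lambda$ be the one-dimensional $\bb$-module of weight $\lambda$. Denote the standard basis of $\C^n$ by $\epsilon_1,\dots,\epsilon_n$. For $w\in S^{(n)}$ put
\[C_s(w)=\{p<s: w(p)>w(s)\}\subseteq[n],\qquad z_w=\bigotimes_{s\ge1}\ \bigwedge_{p\in C_s(w)}\epsilon_p .\]
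The vector $z_w$ has weight $\code(w)$. The \emph{Kra\'skiewicz--Pragacz (KP) module} is $\M_w=Uz_w$. For $1\le i<j\le n$ let
\[m_{ij}(w)=\#\{s>j: w(i)<w(s)<w(j)\}.\]

\begin{thm}[\cite{KP,W1,W2}]\label{thm:KP}
Let $w\in S^{(n)}$.
\begin{enumerate}[(a)]
\item The character of $\M_w$ is $\S_w$.
\item The annihilator of $z_w$ in $U$ is the left ideal generated by the elements $e_{ij}^{m_{ij}(w)+1}$.
\item Choose $L\ge\max(w(1),\dots,w(n))$, and define $\bar w\in S^{(n)}$ by $\bar w(i)=L+1-w(i)$ for $i\le n$. Put
\[\rho=\code(w)+\code(\bar w)=(L-1,\dots,L-n).\]
If $M$ is a tensor product of KP modules and has character $f$, then
\[[\S_w]f=\dim\Hom_\bb(M\otimes\M_{\bar w},K_\rho).\]
\end{enumerate}
\end{thm}

Part (a) is from \cite{KP}, and part (b) is from \cite{W1}. Part (c) is proved in \cite{W1} for modules filtered by KP modules, and tensor products have such filtrations by \cite{W2}. For $w\in S_n$ we may take $L=n$, and then $\bar w=w_0w$.

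\subsection{Lusztig data and MV polytopes}
Let $\Phi$ be the set of positive roots $\alpha_{ij}=\epsilon_i-\epsilon_j$, $1\le i<j\le n$. A \emph{reflection order} is a total order on $\Phi$ in which $\alpha_{il}$ lies between $\alpha_{ij}$ and $\alpha_{jl}$ whenever $i<j<l$. Reflection orders correspond to reduced words for $w_0\in S_n$. Consider pairs $(\prec,a)$ consisting of a reflection order and an array $a=(a_{ij})\in\Z_{\ge0}^\Phi$, with the following moves.
\begin{enumerate}[(1)]
\item Exchange two consecutive orthogonal roots, and keep $a$.
\item Reverse three consecutive roots $\alpha_{ij},\alpha_{il},\alpha_{jl}$, which may occur in either direction. With $c=\min(a_{ij},a_{jl})$, replace $(a_{ij},a_{il},a_{jl})$ by
\[(a_{ij}+a_{il}-c,\ c,\ a_{jl}+a_{il}-c).\]
\end{enumerate}
We call an equivalence class under these moves a \emph{Lusztig datum}, and denote the set of classes by $\B_n$. Each class contains exactly one array for each reflection order \cite{Lu}. The \emph{weight} $\wt(b)=\sum a_{ij}\alpha_{ij}$ is unchanged by the moves.

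The \emph{MV polytope} $\Pol(b)$ is the convex hull of the points $\sum_{\beta\in F}a_\beta\beta$, where $(\prec,a)$ runs over $b$ and $F$ runs over the final segments of $\prec$. Up to sign and translation conventions, this is the description in \cite{Ka}.

\begin{ex}
For $n=3$ we write a datum as $(a_{12},a_{13},a_{23})$, using the order $\alpha_{12}\prec\alpha_{13}\prec\alpha_{23}$. The data of weight $\alpha_{13}$ are $(1,0,1)$ and $(0,1,0)$. Their MV polytopes are the triangles with vertices $0,\alpha_{23},\alpha_{13}$ and $0,\alpha_{12},\alpha_{13}$.
\end{ex}

\section{The Left and Right Inequalities}
For $I\subseteq[n]$ and $\nu\in\R^n$, write $\nu(I)=\sum_{i\in I}\nu_i$. Let
\[\Phi_I=\{\alpha_{ij}\in\Phi: i\in I,\ j\notin I\}.\]
Thus $\beta(I)=1$ for $\beta\in\Phi_I$, and $\beta(I)\le0$ for the other positive roots. Both $\Phi_I$ and its complement are closed under addition of roots, so $\Phi_I$ is an inversion set. Hence some reflection order begins with $\Phi_I$, and the reverse order ends with it.

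\begin{defn}
Let $b\in\B_n$. We set $l_I(b)=\sum_{\beta\in\Phi_I}a_\beta$, where $(\prec,a)\in b$ and $\prec$ begins with $\Phi_I$. We define $r_I(b)$ in the same way, using an order that ends with $\Phi_I$.
\end{defn}

\begin{ex}\label{ex:three}
Let $n=3$ and $c=\min(a_{12},a_{23})$. Then
\begin{align*}
l_{\{1\}}=r_{\{1\}}&=a_{12}+a_{13}, & l_{\{1,3\}}&=a_{12}, & r_{\{1,3\}}&=a_{12}+a_{13}-c,\\
l_{\{1,2\}}=r_{\{1,2\}}&=a_{13}+a_{23}, & r_{\{2\}}&=a_{23}, & l_{\{2\}}&=a_{23}+a_{13}-c.
\end{align*}
\end{ex}

For $m\ge0$, let $J(I,m)$ be the left ideal of $U$ generated by the weight spaces $U_\nu$ with $\nu(I)>m$. Let $J'(I,m)$ be the right ideal generated by the same spaces. The antipode $\sigma$ of $U$ exchanges these two ideals. The following theorem is our technical tool, and we prove it in Section~\ref{sec:compat}.

\begin{thm}\label{thm:compat}
The numbers $l_I(b)$ and $r_I(b)$ do not depend on the chosen orders. There is a basis $\{G(b):b\in\B_n\}$ of $U$, with $G(b)$ of weight $\wt(b)$, for which the following hold.
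\begin{enumerate}[(a)]
\item The ideal $J(I,m)$ is spanned by the $G(b)$ with $r_I(b)>m$. The ideal $J'(I,m)$ is spanned by the $G(b)$ with $l_I(b)>m$.
\item If $(\prec,a)\in b$, then $G(b)$ has a nonzero coefficient in the product $e^a=\prod e_{ij}^{a_{ij}}$, taken in the order $\prec$.
\end{enumerate}
Moreover, for any fixed reflection order, each of $l_I$ and $r_I$ is a maximum of finitely many integer linear forms in the array $a$.
\end{thm}

\begin{lemma}\label{lem:contain}
Let $J=\sum_t J(I_t,m_t)$, and let $P$ be the convex hull of the weights of $U/J$. Then
\begin{enumerate}[(a)]
\item $r_{I_t}(b)\le m_t$ for all $t$ if and only if $\Pol(b)\subseteq P$;
\item $l_{I_t}(b)\le m_t$ for all $t$ if and only if $\wt(b)-\Pol(b)\subseteq P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the inequalities in (a) hold, and let $(\prec,a)\in b$. By Theorem~\ref{thm:compat}, we have $e^a\notin J$. Since $J$ is a left ideal, no final subproduct of $e^a$ lies in $J$. The weights of these subproducts therefore lie in $P$, and $\Pol(b)\subseteq P$. Conversely, every $\nu\in P$ satisfies $\nu(I_t)\le m_t$, while $\Pol(b)$ contains a point with $\nu(I_t)=r_{I_t}(b)$.

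For (b), use initial subproducts and the right ideal $\sigma(J)$. The quotient $U/\sigma(J)$ has the same weights as $U/J$.
\end{proof}

\subsection{Right inequalities}
For $w\in S^{(n)}$ and $1\le i<j\le n$, let
\[I_{ij}(w)=\{p<j: w(p)\ge w(i)\}\cup\{j+1,\dots,n\}.\]
This set contains $i$ and does not contain $j$. The \emph{right inequality of $w$ at $(i,j)$} is
\[r_{I_{ij}(w)}(b)\le m_{ij}(w).\]

\begin{lemma}\label{lem:present}
The annihilator of $z_w$ is $\sum_{i<j}J(I_{ij}(w),m_{ij}(w))$.
\end{lemma}
\begin{proof}
The sum contains every $e_{ij}^{m_{ij}(w)+1}$, so it contains the annihilator by Theorem~\ref{thm:KP}(b). For the other inclusion, put $I=I_{ij}(w)$. It suffices to show that every weight $\nu$ of $\M_w$ satisfies
\[\nu(I)-\code(w)(I)\le m_{ij}(w).\]

Such a weight is the sum of the indicator vectors of sets $C_s'$, where $C_s'$ is obtained from $C_s=C_s(w)$ by decreasing elements. We can therefore match $C_s\setminus C_s'$ bijectively with $C_s'\setminus C_s$ so that each element $q$ of the first set is matched with some $p<q$. The left side is at most the number of matched pairs with $p\in I$ and $q\notin I$.

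Consider such a pair. Since $q\notin I$, we have $p<q\le j$, and so $w(p)\ge w(i)$. Since $q\in C_s$, $p\notin C_s$ and $p<q<s$, we also have $w(p)<w(s)<w(q)$. Thus $w(q)>w(i)$, and $q\notin I$ forces $q=j$. Hence each $s$ gives at most one such pair, and it gives one only if $s>j$ and $w(i)<w(s)<w(j)$. There are $m_{ij}(w)$ such values of $s$.
\end{proof}

\begin{thm}\label{thm:schub}
For $w\in S^{(n)}$ we have
\[\S_w=\sum_b x^{\code(w)+\wt(b)},\]
where $b\in\B_n$ runs over the solutions of the right inequalities of $w$. Equivalently, the sum is over the $b$ with $\code(w)+\Pol(b)\subseteq\Newt(\S_w)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:present} and Theorem~\ref{thm:compat}(a), the vectors $G(b)z_w$ indexed by the solutions form a basis of $\M_w$. Now apply Theorem~\ref{thm:KP}(a) and Lemma~\ref{lem:contain}(a).
\end{proof}

\begin{ex}\label{ex:1432}
Let $w=1432$ and $n=3$. The right inequalities are $r_{\{1,3\}}\le2$, $r_{\{1,2\}}\le1$ and $r_{\{2\}}\le0$. By Example~\ref{ex:three}, their solutions are
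\[(0,0,0),\quad(1,0,0),\quad(2,0,0),\quad(0,1,0),\quad(1,1,0).\]
As $\code(w)=(0,2,1)$, they contribute $x_2^2x_3$, $x_1x_2x_3$, $x_1^2x_3$, $x_1x_2^2$ and $x_1^2x_2$.
\end{ex}

\subsection{Left inequalities}
Reversing the comparisons between values, we set
\begin{align*}
I'_{ij}(w)&=\{p<j: w(p)\le w(i)\}\cup\{j+1,\dots,n\},\\
m'_{ij}(w)&=\#\{s>j: w(i)>w(s)>w(j)\}.
\end{align*}
The \emph{left inequality of $w$ at $(i,j)$} is
\[l_{I'_{ij}(w)}(b)\le m'_{ij}(w).\]
Notice that $m_{ij}(w)$ counts the integers $c$ with $w(i)<c<w(j)$ that are not among $w(1),\dots,w(j)$. With $\bar w$ as in Theorem~\ref{thm:KP}(c), it follows that $m'_{ij}(w)=m_{ij}(\bar w)$. Clearly $I'_{ij}(w)=I_{ij}(\bar w)$ as well.

\section{Structure Constants}
\subsection{Block products}
Call $u_1,\dots,u_d$ a \emph{block sequence} for $0=k_0<k_1<\dots<k_d=n$ if each $u_s$ lies in $S^{(k_s)}$ and fixes $1,\dots,k_{s-1}$. For $i<j$ with $k_{s-1}<j\le k_s$, put $I_{ij}=I_{ij}(u_s)\subseteq[n]$ and $m_{ij}=m_{ij}(u_s)$. The \emph{right inequalities of the sequence} are $r_{I_{ij}}(b)\le m_{ij}$. A single arbitrary permutation in $S^{(n)}$ is a block sequence.

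\begin{lemma}\label{lem:tensor}
For a block sequence, the vector $z_{u_1}\otimes\dots\otimes z_{u_d}$ generates the module $\M_{u_1}\otimes\dots\otimes\M_{u_d}$, and its annihilator is $J=\sum_{i<j}J(I_{ij},m_{ij})$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=1$ being Lemma~\ref{lem:present}. Put $k=k_{d-1}$ and $v=u_d$. Let $M$ be the tensor product of the first $d-1$ factors, with distinguished vector $z$. The statement holds for $M$ over the subalgebra $\n_k$, and every $e_{ij}$ with $j>k$ acts on $M$ by zero. On the other hand, $\n_k$ kills $z_v$. Thus $U(\n_k)(z\otimes z_v)=M\otimes z_v$. Applying the $e_{ij}$ with $j>k$ then gives all of $M\otimes\M_v$, by the Poincar\'e--Birkhoff--Witt (PBW) theorem.

Next we check that $J$ kills $z\otimes z_v$. For this we show that no weight of $M\otimes\M_v$ exceeds the weight of $z\otimes z_v$ by more than $m_{ij}$ on $I_{ij}$.
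\begin{itemize}
\item Suppose that $j\le k$. The increase on $M$ is at most $m_{ij}$ by induction. The set $I_{ij}$ contains the support of $\code(v)$, and all weights of $\M_v$ are nonnegative vectors with the same sum. So there is no increase on $\M_v$.
\item Suppose that $j>k$. The increase on $\M_v$ is at most $m_{ij}$ by Lemma~\ref{lem:present}. The set $I_{ij}\cap[k]=\{p\le k:p\ge v(i)\}$ is a final segment of $[k]$, so every root $\beta$ of $\n_k$ has $\beta(I_{ij})\le0$. So there is no increase on $M$.
\end{itemize}

It remains to prove that $\dim U/J\le\dim M\cdot\dim\M_v$. Let $Y$ be the image of $U(\n_k)$ in $U/J$. By induction $\dim Y\le\dim M$. We claim that $e_{ij}^{m_{ij}+1}Y=0$ whenever $j>k$. Put $i'=1$ if $i\le k$, and $i'=i$ otherwise. Since $v$ fixes $1,\dots,k$, we have $m_{i'j}=m_{ij}$. The set $I_{i'j}$ contains $i$ but not $j$, and it contains either all or none of $[k]$. Hence every weight $\nu$ of $e_{ij}^{m_{ij}+1}U(\n_k)$ has $\nu(I_{i'j})=m_{i'j}+1$, which proves the claim.

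Choose a basis $y_1,y_2,\dots$ of $Y$ with $\n_ky_t\subseteq\operatorname{span}(y_1,\dots,y_{t-1})$. Modulo $Uy_1+\dots+Uy_{t-1}$, the vector $y_t$ satisfies all the relations of Theorem~\ref{thm:KP}(b) for $v$. Thus $U/J$ is filtered by $\dim Y$ quotients of $\M_v$, and the bound follows.
\end{proof}

\begin{thm}\label{thm:block}
Let $u_1,\dots,u_d$ be a block sequence, let $\mu$ be a partition with at most $n$ parts, and let $w\in S^{(n)}$. Put
\[f=x^\mu\S_{u_1}\cdots\S_{u_d},\qquad\lambda=\mu+\code(u_1)+\dots+\code(u_d).\]
Then $[\S_w]f$ is the number of $b\in\B_n$ of weight $\code(w)-\lambda$ that satisfy the right inequalities of the sequence and the left inequalities of $w$. Equivalently, with $\bar w$ and $\rho$ as in Theorem~\ref{thm:KP}(c), it is the number of $b$ of this weight such that
\[\lambda+\Pol(b)\subseteq\Newt(f)\cap\bigl(\rho-\Newt(\S_{\bar w})\bigr).\]
\end{thm}
\begin{proof}
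The module $M=K_\mu\otimes\M_{u_1}\otimes\dots\otimes\M_{u_d}$ is a tensor product of KP modules and has character $f$. By Lemma~\ref{lem:tensor}, it is $U/J$, with the generator in weight $\lambda$. By Lemma~\ref{lem:present}, we have $\M_{\bar w}=U/\bar J$ with the generator in weight $\rho-\code(w)$, where
\[\sigma(\bar J)=\sum_{i<j}J'(I'_{ij}(w),m'_{ij}(w)).\]

By Theorem~\ref{thm:KP}(c), the number $[\S_w]f$ is the dimension of the weight $\rho$ part of the $\n$-coinvariants of $M\otimes\M_{\bar w}$. The map $x\otimes y\mapsto\sigma(y)x$ identifies these coinvariants with $U/(J+\sigma(\bar J))$. It sends the weight $\rho$ part to the part of weight $\code(w)-\lambda$. By Theorem~\ref{thm:compat}(a), the ideals $J$ and $\sigma(\bar J)$ are spanned by subsets of the same basis. The quotient therefore has a basis consisting of the $G(b)$ that lie in neither ideal. These are indexed by the solutions of both systems of inequalities. The second description follows from Lemma~\ref{lem:contain}.
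\end{proof}

For $d=1$ the theorem computes $c_{u,v}^w$ with $u$ and $w$ arbitrary and $v$ dominant. By the symmetry of the structure constants, it covers all triples in $S_n$ for which one of $u$, $v$, $w_0w$ is dominant.

\begin{ex}
We expand $x_1\S_{1432}$. Here $\lambda=(1,2,1)$, and the five data of Example~\ref{ex:1432} have the correct weight for $w=2431$, $3241$, $4132$, $3412$ and $4213$, respectively. The second violates the left inequality $l_{\{1,3\}}\le0$ of $3241$. The fifth violates the left inequality $l_{\{2\}}\le0$ of $4213$. The other three satisfy all their left inequalities, so
\[x_1\S_{1432}=\S_{2431}+\S_{4132}+\S_{3412},\]
in agreement with Monk's rule.
\end{ex}

\subsection{Separated descent Schubert calculus}
A sequence with separated descents need not be a block sequence, but it becomes one after we insert extra variables. Shifting the factors apart in this way is also used in \cite{Hu}. We remove the extra variables by an identity of Bergeron and Sottile \cite{BS}, whose short proof we include.

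For $0\le p\le n$ and $f\in\Z[x_1,\dots,x_{n+1}]$, let
\[R_pf=f(x_1,\dots,x_p,0,x_{p+1},\dots,x_n).\]
For $w\in S^{(n)}$, let $\iota_p(w)\in S^{(n+1)}$ be obtained by increasing every value by one and inserting the value $1$ after position $p$.

\begin{lemma}\label{lem:BS}
We have $R_p\S_{\iota_p(w)}=x_1\cdots x_p\S_w$, and
\[[\S_w]\,R_pf=[\S_{\iota_p(w)}]\,x_1\cdots x_pf.\]
\end{lemma}
\begin{proof}
If $y(p+1)=1$, then $C_{p+1}(y)=[p]$. This set contributes a one-dimensional tensor factor to $\M_y$, so $x_1\cdots x_p$ divides $\S_y$. For $y=\iota_p(w)$, the other sets $C_s(y)$ avoid $p+1$, and they are the sets for $w$ after renumbering. Order the PBW monomials so that the $e_{i,p+1}$ act first. These elements kill $z_y$. Among the remaining matrix units, the $e_{p+1,j}$ raise coordinate $p+1$ of the weight and the others preserve it. Hence the part of $\M_y$ where that coordinate is zero is generated from $z_y$ by the $e_{ij}$ with $i,j\ne p+1$. This gives the first identity.

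Now write $x_1\cdots x_pf=\sum c_y\S_y$, where we may assume $f\neq0$. Let $q$ be the least integer such that $y(q+1)=1$ for some $y$ with $c_y\ne0$. If $q<p$, then $R_q$ kills the left side and all terms with $y^{-1}(1)>q+1$. By the first identity, the remaining terms have linearly independent images, a contradiction. Thus $q\ge p$. Applying $R_p$ and dividing by $x_1\cdots x_p$ gives $R_pf=\sum_w c_{\iota_p(w)}\S_w$.
\end{proof}

We write $1^m\times u$ for the permutation that fixes $1,\dots,m$ and sends $m+i$ to $m+u(i)$.

\begin{thm}\label{thm:rule}
Let $0=k_0\le k_1\le\dots\le k_d=n$. Suppose that every descent of $u_s$ lies in $[k_{s-1},k_s]$ for $1\le s\le d$, and let $w\in S^{(n)}$. Put $p_s=(s-1)n+k_s$ and
\[\tilde u_s=1^{(s-1)n}\times u_s,\qquad
\tilde w=\iota_{p_{d-1}}^{\,n}\cdots\iota_{p_1}^{\,n}(w),\qquad
x^\mu=\prod_{s<d}(x_1\cdots x_{p_s})^n.\]
Then $\tilde u_1,\dots,\tilde u_d$ is a block sequence for $0<n<2n<\dots<dn$. The coefficient of $\S_w$ in $\S_{u_1}\cdots\S_{u_d}$ is the number of $b\in\B_{dn}$ such that
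\begin{enumerate}[(a)]
\item $\wt(b)=\code(\tilde w)-\mu-\code(\tilde u_1)-\dots-\code(\tilde u_d)$;
\item $b$ satisfies the right inequalities of $\tilde u_1,\dots,\tilde u_d$;
\item $b$ satisfies the left inequalities of $\tilde w$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion is clear. Let $f=\S_{\tilde u_1}\cdots\S_{\tilde u_d}$ and $R=R_{p_1}^n\cdots R_{p_{d-1}}^n$. The operator $R$ sets $x_i=0$ whenever $p_s<i\le p_s+n$ for some $s<d$, and renumbers the other variables.

The polynomial $\S_{\tilde u_s}$ involves only the first $p_s$ variables. For $s>1$ it is symmetric in the first $p_{s-1}+n$ variables, because $u_s$ has no descent before $k_{s-1}$. Exactly $(s-1)n$ of the first $p_s$ variables are set to zero, and they all lie in this symmetric range. Moving them to the front gives
\[R\S_{\tilde u_s}=R_0^{(s-1)n}\S_{\tilde u_s}=\S_{u_s},\]
by the first identity of Lemma~\ref{lem:BS}. Hence $Rf=\S_{u_1}\cdots\S_{u_d}$.

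For $p\le p'$, the operator $R_{p'}$ commutes with multiplication by $x_1\cdots x_p$. We may therefore apply the second identity of Lemma~\ref{lem:BS} repeatedly, starting with the leftmost factor of $R$. This gives $[\S_w]Rf=[\S_{\tilde w}]x^\mu f$. Theorem~\ref{thm:block} completes the proof.
\end{proof}

For $d=2$ this is a rule for every structure constant with separated descents. For general $d$ it includes all products of Grassmannian Schubert polynomials, with arbitrary descent positions. The associated intersection numbers were computed by a tableau rule in \cite{PS}.

\begin{cor}\label{cor:polytope}
Consider the coefficients in Theorem~\ref{thm:block}, with $N=n$, or those in Theorem~\ref{thm:rule}, with $N=dn$.
\begin{enumerate}[(a)]
\item Each coefficient is the number of lattice points of a rational convex polytope in $\R^{\binom N2}$.
\item The coefficient is a $\#\mathsf P$ function of the Lehmer codes, and of $\mu$ in the first case, all written in binary.
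\end{enumerate}
\end{cor}
\begin{proof}
Represent $b\in\B_N$ by its array $a$ in the lexicographic reflection order. The weight condition is linear in $a$. It fixes $\sum(j-i)a_{ij}$, so it cuts out a bounded subset of the nonnegative orthant. By the last assertion of Theorem~\ref{thm:compat}, each left or right inequality is equivalent to finitely many integer linear inequalities. This proves (a).

For (b), the witness is the array $a$, which has polynomial bit length. The first $N$ values of each permutation can be computed from its code in polynomial time, and they determine the sets and bounds in the $N(N-1)$ inequalities.

To test an inequality, we pass to a suitable reflection order by moves (1) and (2). Polynomially many moves suffice, and they can be found efficiently. Indeed, any reduced word can be brought, one letter at a time, to the standard normal form, a product of at most $N-1$ decreasing runs of consecutive letters. Each new letter passes through each run by commutations and at most one braid move. The moves preserve the weight, so all intermediate arrays have polynomial bit length.
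\end{proof}

The separated descent problem contains the Littlewood--Richardson coefficients, so with binary input it is $\#\mathsf P$-complete by \cite{Na}.

\begin{rmk}\label{rmk:general}
The descent hypothesis is needed in order to reach Lemma~\ref{lem:tensor}. Without it, the shifted factors in the proof of Theorem~\ref{thm:rule} are not symmetric in enough variables to specialize to the original ones. We do not know how to replace an arbitrary product $\M_u\otimes\M_v$ by a cyclic module presented by inequalities on weights.
\end{rmk}

\section{Compatibility of the Left and Right Inequalities}\label{sec:compat}
In this section we prove Theorem~\ref{thm:compat}. Let $\mathbf U$ be the positive part of the quantized enveloping algebra of $\mathfrak{sl}_n$ over $\mathbb Q(q)$. Each reflection order gives a PBW basis $\{E^{(a)}\}$ of ordered products of divided powers of root vectors. We compare arrays lexicographically along this order. We use the following standard facts from \cite{LS,Lu}; see \cite{Ti} for an exposition.

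\begin{enumerate}[(i)]
\item The $E^{(a)}$ supported on a given initial or final segment of the order span a subalgebra.
\item The bar involution is a ring automorphism that sends $q$ to $q^{-1}$ and preserves weight spaces. It sends $E^{(a)}$ to $E^{(a)}$ plus a combination of the $E^{(a')}$ with $a'>a$.
\item The canonical basis $\{\mathbf G(b):b\in\B_n\}$ consists of bar-invariant weight vectors. For every $(\prec,a)\in b$,
\[\mathbf G(b)\in E^{(a)}+\sum_{a'>a}q\Z[q]\,E^{(a')}.\]
\item The common $\Z[q^{\pm1}]$-span of these bases specializes at $q=1$, after extending scalars to $\C$, to $U$. The element $E^{(a)}$ becomes $e^{(a)}=\prod(\pm e_{ij})^{a_{ij}}/a_{ij}!$, with signs independent of $a$.
\end{enumerate}

\begin{lemma}\label{lem:PBW}
Suppose that $\prec$ ends with $\Phi_I$. The left ideal $\mathbf J$ of $\mathbf U$ generated by the weight spaces $\mathbf U_\nu$ with $\nu(I)>m$ is spanned by the $E^{(a)}$ with $\sum_{\beta\in\Phi_I}a_\beta>m$. The corresponding statement holds for $J(I,m)$ and the $e^{(a)}$.
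\end{lemma}
\begin{proof}
Let $\mathbf A$ be the span of the monomials supported on $\Phi_I$. By (i) it is a subalgebra, and it is graded by $\nu(I)=\sum_{\beta\in\Phi_I}a_\beta$. Let $\mathbf A'$ be the span of the monomials supported on the other roots, so that $\mathbf U=\mathbf A'\mathbf A$. The span in the statement is
\[\mathbf A'\mathbf A_{>m}=\mathbf A'\mathbf A\mathbf A_{>m}=\mathbf U\mathbf A_{>m}.\]
This is a left ideal contained in $\mathbf J$. Since $\beta(I)\le0$ for $\beta\notin\Phi_I$, it contains every PBW monomial whose weight satisfies $\nu(I)>m$. It therefore equals $\mathbf J$. The same argument applies to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compat}]
Let $G(b)$ be the specialization of $\mathbf G(b)$ at $q=1$. By (iii) and (iv), these elements form a basis of $U$ that is unitriangular with respect to each basis $\{e^{(a)}\}$. This proves (b).

For (a), fix an order ending with $\Phi_I$, and let $X$ be the set of arrays with $\sum_{\beta\in\Phi_I}a_\beta>m$. The ideal $\mathbf J$ is generated by weight spaces, so it is stable under the bar involution. By Lemma~\ref{lem:PBW}, the $E^{(a')}$ with $a'\notin X$ form a basis of $\mathbf U/\mathbf J$.

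Suppose that the array of $b$ lies in $X$. The image of $\mathbf G(b)$ in $\mathbf U/\mathbf J$ is bar-invariant, and by (iii) all its coefficients lie in $q\Z[q]$. If it were nonzero, then by (ii) the coefficient of the smallest array occurring in it would be bar-invariant. No nonzero element of $q\Z[q]$ is bar-invariant, so $\mathbf G(b)\in\mathbf J$.

Thus $\mathbf G(b)$ involves only arrays in $X$, and specialization gives $G(b)\in J(I,m)$. Comparing dimensions in each weight space, we see that these elements $G(b)$ span $J(I,m)$. In particular, $r_I(b)$ is the least $m\ge0$ with $G(b)\notin J(I,m)$, so it does not depend on the order. Using right ideals and initial segments gives the statements about $J'(I,m)$ and $l_I$.

It remains to prove convexity. The graded dual $U^*$ is a commutative ring, with product dual to the coproduct of $U$. For each reflection order it is a polynomial ring in variables $t_\beta$, and the monomials $t^a$ are dual to the $e^{(a)}$. Let $F_m=J(I,m)^\perp$. In an order ending with $\Phi_I$, Lemma~\ref{lem:PBW} identifies $F_m$ with the polynomials of total degree at most $m$ in the $t_\beta$ with $\beta\in\Phi_I$. Hence
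\[F_mF_{m'}\subseteq F_{m+m'}.\]

Now fix an arbitrary reflection order, and index $\B_n$ by arrays. Let $\{g_a\}$ be the basis dual to $\{G(a)\}$. By (a), the space $F_m$ is spanned by the $g_a$ with $r_I(a)\le m$. By (iii), the polynomial $g_a$ is $t^a$ plus lexicographically smaller monomials. Therefore $g_{a+a'}$ has coefficient $1$ in $g_ag_{a'}$. This product lies in $F_{r_I(a)+r_I(a')}$, so
\[r_I(a+a')\le r_I(a)+r_I(a').\]

A fixed sequence of moves extends $r_I$ to a continuous, positively homogeneous, piecewise linear function on $\R_{\ge0}^\Phi$ with integer coefficients. Subadditivity passes from integer points to rational points by homogeneity, and then to real points by continuity. Hence $r_I$ is convex, and it is the maximum of the linear forms on its full-dimensional domains of linearity. The proof for $l_I$ is the same.
\end{proof}

\end{document}
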